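\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\gap}{\operatorname{gap}}

\title{Routing Labels for Trees of Every Depth and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li proved that designer-port routing in $n$-vertex trees requires labels of
$\log_2 n+\Omega((\log_2\log_2 n)^2)$ bits, matching a scheme of
Gawrychowski, Janczewski, and \L opusza\'nski.  We determine the optimal
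label length, up to an additive $O(\log\log n)$, for trees of depth at most
$d$ and degree at most $\Delta$, for all $d$ and $\Delta$.  The formula gives
the exact coefficient of the squared term.  It shows that this term is
present precisely when both $d-\log_\Delta n$ and $\log\Delta$ are at least
a fixed positive power of $\log n$.  For shallow trees of unrestricted
degree we obtain more: the optimal length is $\log_2 n+d+O(1)$ for every
$d\le\ln\ln n$, and beyond this threshold a level costs less than one bit.
The lower bounds hold for arbitrary port numbers and arbitrary decoders.
\end{abstract}

\section{Introduction}

A routing scheme for rooted trees names the vertices so that the names of a
source and a destination determine the port on which a packet leaves the
source.  In the designer-port model, the scheme also numbers the ports.
Fraigniaud and Gavoille \cite{FG} obtained labels of $O(\log n)$ bits, and
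Thorup and Zwick \cite{TZ} obtained $(1+o(1))\log n$.  Gawrychowski,
Janczewski, and \L opusza\'nski \cite{GJL} reduced the length to
$\log n+O((\log\log n)^2)$.  They also adapted their schemes to bounded
depth, and showed that the second-order term is $\Theta(\log\log n)$ for
bounded degree.  Li \cite{Li} recently proved the lower bound
$\log n+\varepsilon(\log\log n)^2-O(1)$ for the class of all trees, with a
small constant $\varepsilon>0$.

We strengthen Li's theorem to a sharp bound for every depth and every
degree.  The degree of a vertex is its number of children, $\log$ has base
two, and $y_+=\max\{y,0\}$.  Let $N(n,d,\Delta)$ be the least number of
different labels with which one decoder can serve all rooted $n$-vertex
trees of depth at most $d$ and degree at most $\Delta$.  We assume that
$2\le\Delta\le n$, that such trees exist, and that $n$ is large.  The optimal
label length is $\log N(n,d,\Delta)+O(1)$.  Put
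\[
 t=\ln\ln n,\qquad k=\max\{t,\ d-\log_\Delta n\},\qquad
 \alpha=\ln(k/t),\qquad \beta=\ln\ln\Delta .
\]
Thus $k$ measures the depth available beyond that of a complete tree.

\begin{theorem}\label{thm:main}
Uniformly in $d$ and $\Delta$, we have
$\ln N(n,d,\Delta)=\ln n+\Psi+O(t)$, where
\[
 \Psi=\int_1^t\min\bigl\{\alpha,\ (\beta-\ln\tau)_+,\ \tau-2\ln\tau,\
        z_\tau+\ln(1+z_\tau)\bigr\}\dd\tau,
 \qquad z_\tau=(\alpha+\beta-\tau)_+ .
\]
\end{theorem}

When at most one parameter is restricted, integration gives the following
values of $\Psi$, each up to $O(t)$:
\[
\begin{array}{ll}
 \alpha t-\frac12\alpha^2-2\alpha\ln(1+\alpha)
   &\text{for depth $d\le\ln n$ and unrestricted degree},\\[3pt]
 \beta t-\frac12\beta^2-\beta\ln\beta-t\ln t
   &\text{for degree $\Delta\ge\ln n$ and unrestricted depth},\\[3pt]
 \frac12t^2-2t\ln t&\text{for all trees}.
\end{array}
\]
In general the integrand is
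$\min\{\alpha,\beta,\tau,\alpha+\beta-\tau\}_++O(\ln t)$.  Integrating this
expression identifies the classes on which Li's bound remains true.

\begin{theorem}\label{thm:coefficient}
Fix $p,q\in[0,1]$.  If $\min\{k,\ln n\}=(\ln n)^{p+o(1)}$ and
$\ln\Delta=(\ln n)^{q+o(1)}$, then the optimal label length is
\[
 \log n+(\ln2)\Bigl(pq-\tfrac12(p+q-1)_+^2+o(1)\Bigr)(\log\log n)^2 .
\]
The coefficient is positive if and only if $p>0$ and $q>0$.
\end{theorem}

For $d=O(t)$ the error in Theorem~\ref{thm:main} hides the answer, and we
prove a finer statement.  For $\kappa\ge0$ define $\rho(\kappa)>0$ by
\begin{equation}\label{eq:rho}
 \int_0^1\frac{\dd y}{e^{\rho(\kappa)}y^{-\kappa}-1}=1 .
\end{equation}
Then $\rho(0)=\ln2$ and $\rho'(0)=-1$.

\begin{theorem}\label{thm:shallow}
For $1\le d\le\ln\ln n$ we have $N(n,d,n)=\Theta(2^dn)$, so the optimal
label length is $\log n+d+O(1)$.  For fixed $B>1$ and $t<d\le Bt$,
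\[
 \ln N(n,d,n)=\ln n+\min_{\kappa\ge0}\{\kappa t+\rho(\kappa)d\}+O_B(\ln t).
\]
\end{theorem}

The minimum is smaller than $d\ln2$ as soon as $d>t$.  For unrestricted
degree, Theorems~\ref{thm:main} and~\ref{thm:shallow} together give the
second-order term within a factor $1+o(1)$ whenever $d\to\infty$.  By
comparison, ancestry in depth $d$ needs only $\log n+2\log d+O(1)$ bits
\cite{FK}.

The central question is how many lists of port capacities are needed to
accommodate all lists of child sizes.  We answer it with two probability
measures that have the same normalizing constant.  One produces hard child
sizes, and the other produces capacities.  This leads to a recursion on the
depth, which we solve by following a random walk on subtree sizes.

From Li \cite{Li} we take port classes, recursively sampled hard subtrees
with sizes spread over many scales, and the union bound over root labels.
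We replace Li's amplification step by repeated copies of a few samples,
which uses no extra level.  The marking identities behind our two measures
are instances of an identity for convex geometries \cite{AM}, and we pass
from a measure to a cover by the usual rounding of fractional covers (see
\cite{Lov}).  Our layout follows the rounded intervals of \cite{DKR,GJL}
and the aligned identifiers of \cite{ADK,GJL}.

\section{Label universes and a recursion for hardness}

Write $L=\ln n$ and $\Lambda=\ln\Delta$.  A decoder $D$ receives the labels
of two different vertices.  It returns $0$ if the path from the first to the
second starts upward, and the port of the correct child otherwise.  Our
schemes number the children of $v$ by $1,\ldots,\deg v$.  In the lower bounds
we allow any distinct positive integers.  Let $\Emb_D(T,S)$ be the event that
$T$ \emph{embeds} in the finite set $S$, meaning that some choice of ports
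and of labels from $S$ is decoded correctly.  Deleting a leaf preserves this
property.

\begin{lemma}[{\cite[Lemma 3]{Li}}]\label{lem:classes}
An embedding in $S$ uses distinct labels.  If the root has label $r$, the
subtree behind port $p$ embeds in the class $S_p(r)=\{y\in S:D(r,y)=p\}$.
\end{lemma}
\begin{proof}
The second claim restates correctness at the root.  For the first, two
comparable vertices receive different answers when they query each other,
and two incomparable vertices are told apart by their lowest common ancestor.
\end{proof}

Call a random tree $T$ with at most $e^x$ vertices \emph{$(x,M)$-hard} if,
for all $D$ and $S$,
\[
 |S|<M\implies\Pr[\Emb_D(T,S)]\le e^{-\sqrt x}\,|S|/M .
\]
Decreasing $M$ weakens this condition.  Let $e^xG_j(x)$ be the supremum of
the $M$ for which some random tree of depth at most $j$ and degree at most
$\Delta$ is $(x,M)$-hard.  This quantity is monotone on each interval where
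$\lfloor e^x\rfloor$ is constant, so $G_j$ is measurable.  A set in which
$T$ always embeds has at least $M$ elements.  Hence
\begin{equation}\label{eq:basic}
 N(n,d,\Delta)\ge nG_d(L),\qquad
 e^{-x}\le G_j(x)\le\exp\bigl(O(\ln^2(x+2))\bigr).
\end{equation}
For the first inequality, extend each tree to $n$ vertices by adding leaves
within the depth and degree bounds.  The second holds because a single vertex
is $(x,1)$-hard.  The third follows from the scheme of \cite{GJL}, which
labels $s$-vertex trees with $\log s+O((\log\log s)^2)$ bits.

Children of a vertex of size $e^x$ will have size about $e^{x-\ell}$, where
$\ell$ lies in
\[
 J_x=\bigl[30\ln x,\ \min\{\Lambda,\ x-\sqrt x\}\bigr].
\]
Put $\omega(y)=e^y/(e^y-1)^2$.

\begin{proposition}\label{prop:recursion}
Let $j\ge1$, and let $x$ exceed a suitable absolute constant.  For every
$\ell\in J_x$,
\begin{equation}\label{eq:copy}
 G_j(x)\ge(1-x^{-3})\,G_{j-1}(x-\ell).
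\end{equation}
Let $\psi$ be positive and continuous on a closed interval $J\subseteq J_x$
of positive length, and put
$\delta=\bigl(x+x^{2/3}-\int_J(e^{\psi(\ell)}-1)^{-1}\dd\ell\bigr)_+$.  Then
\begin{equation}\label{eq:step}
 G_j(x)\ge(1-x^{-2})\,
 \frac{\int_J\omega(\psi(\ell))\,e^{\psi(\ell)}\,G_{j-1}(x-\ell)\dd\ell}
      {\delta+\int_J\omega(\psi(\ell))\dd\ell}.
\end{equation}
\end{proposition}

The next two sections prove this proposition.

\section{Two measures on child-size profiles}

A \emph{profile} is a vector $f\in\mathbb Z_{\ge0}^K$ counting items of $K$
types, ordered from small to large.  A \emph{real profile} may have
nonnegative real entries.  Put $f_{\ge i}=f_i+\cdots+f_K$, and write
$f\preceq g$ if $f_{\ge i}\le g_{\ge i}$ for all $i$.  For profiles, this
says that the items of $f$ can be matched to distinct items of $g$ of equal
or larger type.

Fix weights $0=a_0<a_1<\cdots<a_K$ and $0=b_0\le b_1\le\cdots\le b_K$ with
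$b_i\le(1-\eta)a_i$, where $0<\eta<1$.  Write
$a(f)=\sum_ia_if_i=\sum_i(a_i-a_{i-1})f_{\ge i}$, and likewise $b(f)$.  With
$\vartheta(y)=y/(1-y)$, define
\begin{equation}\label{eq:I}
 I=\sum_{i=1}^K\ln\frac{a_i-b_{i-1}}{a_i-b_i}
  =\ln\frac{a_K}{a_K-b_K}
   +\sum_{i=1}^{K-1}\ln\Bigl(1+\Bigl(1-\frac{a_i}{a_{i+1}}\Bigr)
       \vartheta\Bigl(\frac{b_i}{a_i}\Bigr)\Bigr).
\end{equation}
The second form results from pairing the numerator of term $i+1$ with the
denominator of term $i$.

For $\lambda>0$ abbreviate $[y]=1-e^{-\lambda y}$, and let
$Z_\lambda=\prod_i[a_i-b_{i-1}]/[a_i-b_i]$.  Concavity of $[\cdot]$ gives
$Z_\lambda\le e^I$, and $Z_\lambda\to e^I$ as $\lambda\to0$.  On profiles
define
\begin{align*}
 \mu_\lambda(f)&=Z_\lambda^{-1}e^{-\lambda(a(f)-b(f))}
     \prod_{i:\,f_i>0}[b_i-b_{i-1}],\\
 \nu_\lambda(g)&=Z_\lambda^{-1}e^{-\lambda(a(g)-b(g))}\,[a_1]
     \prod_{i<K:\,g_i>0}[a_{i+1}-a_i].
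\end{align*}
Both are product measures.  Summing one coordinate at a time, with
$1+[y]\sum_{r\ge1}e^{-\lambda zr}=[y+z]/[z]$, shows that both have total
mass one.

The \emph{diagram} of $f$ consists of the cells $(i,r)$ with
$1\le r\le f_{\ge i}$.  Diagrams are the finite down-sets of
$\{1,\ldots,K\}\times\{1,2,\ldots\}$, and $\preceq$ is inclusion.

\begin{lemma}\label{lem:hard}
There is a random real profile $f$ with $a(f)\le1$ such that
$\Pr[f\preceq g]=O(K\eta^{-1}e^{-I})$ for every real profile $g$ with
$b(g)\le1$.
\end{lemma}
\begin{proof}
Given a profile $g'$, mark each cell $(i,r)$ of its diagram independently
with probability $[b_i-b_{i-1}]$.  The smallest diagram containing the marks
equals $f'$ exactly when all maximal cells of $f'$ are marked and no cell
outside $f'$ is.  There is one maximal cell in each column $i$ with $f'_i>0$.
Summing the probabilities over $f'$ gives
\begin{equation}\label{eq:mu}
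 \sum_{f'\preceq g'}\mu_\lambda(f')e^{\lambda a(f')}
 =e^{\lambda b(g')}/Z_\lambda .
\end{equation}

Choose $\lambda\le1/a_K$ with $Z_\lambda\ge e^I/2$, and draw $f'$ from
$\mu_\lambda$.  Given $f'_i>0$, the variable $f'_i$ is geometric with mean
$1/[a_i-b_i]\le1+1/(\lambda\eta a_i)$.  Thus $\E[\lambda a(f')]\le2K/\eta$.
By Markov's inequality and the pigeonhole principle, for some integer $q\ge1$
the event $q-1\le\lambda a(f')<q$ has probability at least $\eta/(10K)$.
Condition on this event and put $f=\lambda f'/q$.

If $f\preceq g$, then $f'\preceq g'$, where
$g'_{\ge i}=\lfloor qg_{\ge i}/\lambda\rfloor$.  Since
$\lambda b(g')\le q$, equation~\eqref{eq:mu} bounds the conditional
probability by $(10K/\eta)\,e/Z_\lambda$.
\end{proof}

The same quantity $e^I$ also suffices for covering.

\begin{lemma}\label{lem:cover}
For every $m\ge0$ there is a family of $O(K^4\eta^{-1}\ln(2+m/a_1)\,e^I)$
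profiles $g$ with $b(g)\le m$ such that every profile $f$ with $a(f)\le m$
satisfies $f\preceq g$ for some member $g$.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial, so scale the weights to make $m=1$.  The
\emph{$i$th truncation} of $g$ replaces $g_{\ge l}$ by $\min\{g_{\ge l},q\}$
for all $l\ge i$.  Here $q$ is the largest integer in $[0,g_{\ge i}]$ for
which the result has $b$-weight at most one, if such an integer exists.  Fix
$f$ with $a(f)\le1$, and call $g$ \emph{useful} if one of its truncations
contains $f$.

Give each cell $(i,r)$ outside $f$ an independent exponential clock of rate
$a_i-a_{i-1}$.  Let $g^\lambda\succeq f$ be the largest diagram in which no
clock has rung by time $\lambda$.  It equals a given $g\succeq f$ exactly
when no cell of $g\setminus f$ has rung and all minimal cells outside $g$
have.  These minimal cells lie in column $1$ and in the columns $i+1\le K$
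with $g_i>0$.  Therefore
\begin{equation}\label{eq:nu}
 \nu_\lambda(g)=Z_\lambda^{-1}e^{\lambda(b(g)-a(f))}\Pr[g^\lambda=g]
 \qquad(g\succeq f).
\end{equation}
In a column of rate $y$, the run of silent cells just above $f$ has expected
length $1/(e^{\lambda y}-1)$.  Hence $\E[a(g^\lambda)-a(f)]\le K/\lambda$.

Put $\lambda_1=4K/\eta$.  With probability at least $1/2$ we have both
$a(g^1)-a(f)\le4K$ and $a(g^{\lambda_1})\le1+\eta$.  The latter gives
$b(g^{\lambda_1})\le1$, so $g^{\lambda_1}$ is useful.  Let $\sigma$ be the
first time in $[1,\infty)$ at which the state is useful.  If $\sigma>1$, then
$b(g^\sigma)>1$.  Indeed, $g^\sigma$ arises from the preceding state by
cutting at one cell, so otherwise that state would already be useful.

With probability at least $1/2$, then, $\sigma\le\lambda_1$ and the cells of
$g^\sigma\setminus f$ have total rate at most $4K$.  Given this, the state
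survives for a further time $1/(4K)$ with probability at least $1/e$.
Consider the $O(K^2/\eta)$ multiples of $1/(4K)$ in $[1,\lambda_1+1]$.  With
probability at least $1/(2e)$, at one such time $\lambda$ the state is useful
and either $\lambda=1$ or $b(g^\lambda)>1$.  In both cases the exponential
factor in~\eqref{eq:nu} is at least $1/e$.

It follows that the average $\nu$ of $\nu_\lambda$ over these times gives the
useful profiles mass $\Omega(\eta K^{-2}e^{-I})$.  The measure $\nu$ does not
depend on $f$, and there are at most $(1+1/a_1)^K$ choices of $f$.  By a
union bound, some $O(K^3\eta^{-1}\ln(2+1/a_1)e^I)$ samples from $\nu$ include
a useful profile for each $f$.  Take all their truncations.
\end{proof}

\section{Repeated subtrees and proof of the recursion}

A child with many siblings of its own size has many ports to choose from, and
one of them may suit it by chance.  We defeat this by attaching many copies
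of the same subtree, which must all use different ports.

\begin{lemma}\label{lem:compose}
Let $x$ be large, $0<M\le e^{x+\sqrt x}$, and $K\le x^7$.  Let
$a_i=e^{-\ell_i}$, where $\ell_1>\cdots>\ell_K$ lie in $J_x$, and let
$0<b_1\le\cdots\le b_K$ satisfy $b_i\le a_i$.  Assume the following.
\begin{enumerate}
\item For each $i$, some $\ell\in J_x$ with $\ell\ge\ell_i$ satisfies
$e^{x-\ell}G_{j-1}(x-\ell)>b_iM$.
\item Some random real profile $f$ with $a(f)\le1$ satisfies
$\Pr[f\preceq g]\le e^{-x-3\sqrt x}$ whenever $b(g)<1$.
\end{enumerate}
Then $e^xG_j(x)\ge(1-x^{-3})M$.
\end{lemma}
\begin{proof}
Put $\xi=\exp(-x^{1/4})$ and $m=\lceil x^{13}\rceil$.  Since
$x-\ell\ge\sqrt x$ on $J_x$, the first assumption supplies random trees $T_i$
of depth at most $j-1$, degree at most $\Delta$, and size at most $a_ie^x$,
such that
\[
 |S'|<b_iM\implies\Pr[\Emb_D(T_i,S')]\le\xi|S'|/(b_iM).
\]
Independently draw $f$ and $m$ samples of each $T_i$.  Below a new root,
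attach $\lfloor(1-e^{-x})f_i/m\rfloor$ copies of each sample of type $i$.
The resulting tree has at most $e^x$ vertices, and its root has degree at
most $1/a_1\le\Delta$.

Fix $D$, a set $S$ with $|S|<(1-x^{-3})M$, and a root label $r\in S$.  Call a
class $S_p(r)$ \emph{small} for type $i$ if it has fewer than $b_iM$
elements.  The classes are disjoint, so a sample of type $i$ embeds in at
most $\xi/b_i$ small classes in expectation.  Call the sample \emph{bad} if
it embeds in more than $\sqrt\xi/b_i$ of them.  Samples are bad
independently, each with probability at most $\sqrt\xi$.  The probability of
at least $x$ bad samples is therefore at most $(Km\sqrt\xi)^x\le e^{-2x}$.

Suppose that there are fewer, and that the tree embeds with root label $r$.
Each sample of type $i$ has at most $1/(mb_i)$ copies.  So the number of
children of type $i$ placed in small classes is at most
\[
 (m\sqrt\xi+x/m)/b_i\le2x^{-12}/b_i .
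\]
Taking floors discarded at most $m\le x^{-12}/b_i$ children of this type,
because $b_i\le x^{-30}$.  Let $g^0_i$ count the classes with
$b_iM\le|S_p(r)|<b_{i+1}M$, where $b_{K+1}=\infty$.  The remaining children
occupy distinct classes that are not small for them.  Thus $f\preceq g$,
where
\[
 g_i=\frac{g^0_i+3x^{-12}/b_i}{1-e^{-x}},\qquad
 b(g)\le\frac{1-x^{-3}+3x^{-5}}{1-e^{-x}}<1 .
\]
This $g$ depends only on $D$, $S$, and $r$.  Summing over $r$ bounds the
embedding probability by
$|S|(e^{-2x}+e^{-x-3\sqrt x})\le e^{-\sqrt x}|S|/M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
For~\eqref{eq:copy}, apply Lemma~\ref{lem:compose} with $K=1$,
$a_1=b_1=e^{-\ell}$, and $f_1=e^\ell$, letting $M$ increase to
$e^xG_{j-1}(x-\ell)$.  The required bound on $M$ follows
from~\eqref{eq:basic}.

For~\eqref{eq:step}, extend $\vartheta$ by $+\infty$ on $[1,\infty)$.  Its
tangent at $e^{-\psi}$ gives
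$\vartheta(z)\ge(e^\psi-1)^{-1}+\omega(\psi)(e^\psi z-1)$ for all $z\ge0$.
Let $y$ be the quotient in~\eqref{eq:step}, and put
$z(\ell)=G_{j-1}(x-\ell)/y$.  Integrating the tangent inequality over $J$
yields
\begin{equation}\label{eq:criterion}
 \int_{J_x}\vartheta(z(\ell))\dd\ell\ge x+x^{2/3}.
\end{equation}
We show that~\eqref{eq:criterion} implies $G_j(x)\ge(1-x^{-2})y$.  It is
enough to treat $y\le e^{\sqrt x}$.  Indeed, decreasing $y$
preserves~\eqref{eq:criterion}, and the conclusion for $y=e^{\sqrt x}$ would
contradict~\eqref{eq:basic}.

Put $\eta=x^{-3}$ and $\epsilon=x^{-6}$.  If $z(\ell)\ge1-\eta$ somewhere on
$J_x$, then~\eqref{eq:copy} gives the claim.  Otherwise let
$\ell_1>\cdots>\ell_K$ be all points of $J_x$ of the form
$\max J_x-(i-1)\epsilon$, and set
\[
 M=e^xy,\qquad a_i=e^{-\ell_i},\qquad
 b_i=e^{-\epsilon}\sup\{e^{-\ell}z(\ell):\ell\in J_x,\ \ell\ge\ell_i\}.
\]
The $b_i$ are nondecreasing, $b_i\le(1-\eta)a_i$, and the first assumption of
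Lemma~\ref{lem:compose} holds.  For $\ell\in[\ell_i,\ell_{i-1}]$ we have
$b_i/a_i\ge e^{-2\epsilon}z(\ell)$, and so
$\vartheta(b_i/a_i)\ge(1-O(\epsilon/\eta))\vartheta(z(\ell))$.  All these
values of $\vartheta$ are at most $1/\eta$.  The second form
of~\eqref{eq:I} now gives
\[
 I\ge(1-O(x^{-3}))\Bigl(\int_{J_x}\vartheta(z(\ell))\dd\ell-2x^{-3}\Bigr)
  \ge x+x^{2/3}-1 .
\]
Lemma~\ref{lem:hard} supplies the second assumption, and
Lemma~\ref{lem:compose} finishes the proof.
\end{proof}

\section{Random walks and proof of the lower bounds}

We read~\eqref{eq:step} as one step of a walk.  The walk moves from $x$ to
$x-\ell$, with density proportional to $\omega(\psi(\ell))$.  It spends one
level of depth and gains a factor $e^{\psi(\ell)}$.

\begin{proof}[Lower bound in Theorem~\ref{thm:shallow}]
Here $\Lambda=L$, and constants may depend on $B$.  If $d\le t$, let
$\kappa=0$.  Otherwise let $\kappa$ attain the minimum in the theorem, so
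that $0<\kappa\le B\ln2$.  Write $\rho=\rho(\kappa)$.  Let $Y>0$ have density
proportional to $e^{-y}\omega(\rho+\kappa y)$.
Differentiating~\eqref{eq:rho} gives $\E Y=-\rho'(\kappa)$, which equals
$t/d$ when $d>t$.

For large $x\le L$, apply~\eqref{eq:step} with $J=J_x$ and
$\psi(\ell)=\rho-\kappa\ln(1-\ell/x)$.  By~\eqref{eq:rho}, the integral of
$(e^\psi-1)^{-1}$ over $[0,x]$ is $x$.  Both this integrand and
$\omega(\psi)$ are bounded, $J_x$ omits length $O(\sqrt x)$, and
$\int_0^x\omega(\psi)=\Theta(x)$.  Hence $\delta=O(x^{2/3})$ and
\[
 G_j(x)\ge(1-O(x^{-1/3}))\,
 \E\bigl[e^{\rho+\kappa Y}G_{j-1}(xe^{-Y})\,
         \mathbf 1\{x-xe^{-Y}\in J_x\}\bigr],
\]
where the indicator vanishes with probability $O(x^{-1/2})$.

In the coordinate $\tau=\ln x$, this is a walk from $t$ with independent
steps $-Y$, killed at $\tau$ with probability $O(e^{-\tau/3})$.  Since
$\Pr[Y>1]=\Omega(1)$, it visits each unit interval $O(1)$ times in
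expectation.  So it is killed at a position above $\tau_1$ with probability
$O(e^{-\tau_1/3})$.  Stars and Lemma~\ref{lem:classes} give $G_1(x)\ge1/2$
for $x\le L$.  Let $\Sigma$ be the sum of $d-1$ independent copies of $Y$.
For large $\tau_1\le\tau_2$, iteration gives
\[
 G_d(L)\ge\tfrac12e^{\rho(d-1)+\kappa(t-\tau_2)}
 \Bigl(\Pr[\tau_1\le t-\Sigma\le\tau_2]-O(e^{-\tau_1/3})\Bigr).
\]

If $d\le t$, then $Y$ is exponential with mean one.  Take $\tau_1$ to be a
large constant and $\tau_2=t$.  The probability is at least $1/2-o(1)$ by the
central limit theorem, so $G_d(L)=\Omega(2^d)$.

If $d>t$, then $\E\Sigma=t-O(1)$, and the variance and third moment of $Y$
are $\Theta(1)$.  Take $\tau_1=3\ln t$ and $\tau_2=4\ln t$.  The probability
is $\Omega(\ln t/\sqrt t)$ by the Berry--Esseen theorem, while the subtracted
term is $O(1/t)$.  Thus $\ln G_d(L)\ge\kappa t+\rho d-O(\ln t)$.  In both
cases~\eqref{eq:basic} completes the proof.
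\end{proof}

Both bounds in Theorem~\ref{thm:main} use an implicit form of its integrand.
For $\tau\ge1$ and $H\ge2$, put $\gamma=He^{-\tau}$ and
\[
 Q_\tau(H)=\ln\frac{\min\{1,\gamma\Lambda\}}{\max\{e^{-\alpha},\gamma\tau\}}
 =\min\{\alpha,\ \beta-\ln\tau,\ \tau-\ln\tau-\ln H,\
        \alpha+\beta-\tau+\ln H\}.
\]

\begin{lemma}\label{lem:slope}
The equation $H=\max\{2,Q_\tau(H)\}$ has a unique solution $h(\tau)$.  The
function $h$ is $2$-Lipschitz, $h(\tau)\le\max\{2,\tau\}$, and
$\int_1^th=\Psi+O(t)$.  Moreover, $h$ is the minimum of a nonincreasing
function and an unbounded nondecreasing function, the latter independent of
$n,d,\Delta$.
\end{lemma}
\begin{proof}
The right side is $\frac12$-Lipschitz in $H$ and $1$-Lipschitz in $\tau$.
This gives existence, uniqueness, and the Lipschitz bound.  It also shows
that $h$ is the minimum of the four solutions obtained by keeping just one
entry of $Q_\tau$.  Up to $O(1)$, these are $\alpha$, $(\beta-\ln\tau)_+$,
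$\tau-2\ln\tau$, and $z_\tau+\ln(1+z_\tau)$.  The third solution is
nondecreasing and at most $\max\{2,\tau\}$.  The others are nonincreasing.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{thm:main}]
Fix a large constant $C$.  If $\Lambda<30t$, or if $h<2C$ throughout
$[1,t]$, then $\Psi=O(t)$ and the bound $N\ge n$ suffices.  Otherwise
$\{\tau\in[1,t]:h(\tau)\ge2C\}$ is an interval $[\tau_1,\tau_2]$, where
$\tau_1\ge2C$ depends only on $C$.  Also $\alpha\ge2C$, so
$k=d-L/\Lambda\ge4t$.

Start at $x=L$, and write $\tau=\ln x$.  While $\tau>\tau_2$,
use~\eqref{eq:copy} with $\ell=\min\{\Lambda,x/2\}\in J_x$.  This takes at
most $L/\Lambda+2t$ steps and ends with $\tau\ge\tau_2-1$.  Then, while
$\tau\ge\tau_1$, use~\eqref{eq:step} with
\[
 H=h(\tau)-C,\qquad\gamma=H/x,\qquad\psi(\ell)=\gamma\ell,
\]
on the interval with endpoints
\[
 \ell_0=30\max\{\tau,e^{-\alpha}/\gamma\},\qquad
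 \ell_1=\min\{\Lambda,1/\gamma\}.
\]
Here $\ln(\ell_1/\ell_0)=Q_\tau(H)-\ln30\ge h(\tau)-C/2-\ln30\ge H+2$, and
$[\ell_0,\ell_1]\subseteq J_x$.  Since $(e^y-1)^{-1}\ge1/y-1/2$,
\[
 \int_{\ell_0}^{\ell_1}\frac{\dd\ell}{e^{\gamma\ell}-1}
 \ge\frac{H+1}{\gamma}=x+\frac xH\ge x+x^{2/3}.
\]
Thus $\delta=0$.

On $(0,1]$ we have $\frac12y^{-2}\le\omega(y)\le y^{-2}$.  A random step
therefore satisfies
\[
 \E\ell\ge\tfrac12\ell_0\ln(\ell_1/\ell_0)\ge15e^{-\alpha}x=15tx/k .
\]
It lowers $\tau$ by at least $15t/k$ in conditional expectation.  So the
expected number of random steps is at most $k/15$.  With probability at least
$1/2$ there are at most $k/2$ of them, and then the whole walk has at most
$d$ steps.

A random step lowers $\tau$ by $\theta=-\ln(1-\ell/x)\le1$.  As
$\ell/x\le1/H$, it has
\[
 \psi(\ell)\ge(H-1)\theta\ge\int_{\tau-\theta}^{\tau}(h-C-3).
\]
The random steps traverse $[\tau_1,\tau_2-1]$, if this interval is nonempty,
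and the rest of $[1,t]$ contributes $O(t)$ to $\int h$.  Every walk therefore
gains a factor at least $e^{\Psi-O(t)}$.  Each step lowers $x$ by at least
one, so the factors $1-x^{-2}$ have product $\Omega(1)$.  At the final
position every $G_j$ is at least $\exp(-e^{\tau_1})=\Omega(1)$.  Hence
$G_d(L)\ge e^{\Psi-O(t)}$, and~\eqref{eq:basic} applies.
\end{proof}

\section{Slot layouts and proof of the upper bounds}

In this section, implicit constants may depend on a fixed $c\ge2$.  Let
$0<\rho\le1$ and $0\le\zeta\le\min\{1/2,\rho/\Lambda\}$.  Let
$U(s)=s^{1-\zeta}F(s)$, where $F\ge1$ is nondecreasing on $[1,\infty)$ and
$F(\theta s)\le\theta^cF(s)$ for $\theta\ge1$.  A subtree of size $s$ and
depth $j$ will occupy an interval of length about $e^{\rho j}U(s)$.  For
$0\le\ell\le x$ put
\[
 a_x(\ell)=(1-\zeta)e^{-\ell}+\zeta/\Delta,\qquad
 b_x(\ell)=e^{-\rho}\,U(e^{x-\ell})/U(e^x).
\]
The weighted AM--GM inequality gives
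$b_x(\ell)\le e^{-(1-\zeta)\ell}\Delta^{-\zeta}\le a_x(\ell)$.  Call
$(U,\rho)$ \emph{admissible} if, for each $x\in[c,L+1]$, some nondecreasing
function $\psi$ on $[\frac12\ln x,x]$ satisfies
\begin{equation}\label{eq:admissible}
 \frac1x\le\psi\le\ln\frac{a_x}{b_x},\qquad
 \int_{\frac12\ln x}^x\frac{\dd\ell}{e^{\psi(\ell)}-1}\le x-x^{2/3}.
\end{equation}

\begin{lemma}\label{lem:lists}
Let $(U,\rho)$ be admissible and $w=e^x\in[e,2n]$.  There is a family $\cC_w$
of $O(we^{-\sqrt x})$ finite lists of nonnegative reals, all with the same
positive sum, at most $(1+O(x^{-2}))e^\rho U(w)$, with the following
property.  If $s_1\ge\cdots\ge s_q\ge1$, $q\le\Delta$, and $\sum s_i\le w$,
then some list has $i$th entry at least $U(s_i)$ for every $i\le q$.
\end{lemma}
\begin{proof}
For bounded $x$, use one list of $\lfloor w\rfloor$ entries equal to $U(w)$.
Otherwise put $\epsilon=x^{-2}$, and round each size up to the nearest
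$we^{-\ell}$ with $\ell\in\epsilon\mathbb Z\cap[0,x]$.  The rounded items
have total $a_x$-weight at most $(1-\zeta)e^\epsilon+\zeta\le e^\epsilon$.
At most $2\sqrt x$ of them have $\ell<\frac12\ln x$.  Record these exactly,
in one of $\exp(O(\sqrt x\ln x))$ ways, and write their $a_x$-weight as
$e^\epsilon-m$.

Cover the other items by Lemma~\ref{lem:cover}, with weights $a_x,b_x$ on the
remaining grid points and with budget $m$.  We may take $K\le x^3$ and
$\eta=1/(2x)$, and we have $a_1\ge e^{-x}/2$ and
$a_i/a_{i+1}\ge e^{-\epsilon}$.  By~\eqref{eq:I}, \eqref{eq:admissible}, and
the monotonicity of $\psi$,
\[
 I\le\ln(2x)+x-x^{2/3}.
\]
In all there are $O(we^{-\sqrt x})$ combinations of recorded items and a
covering profile.  Each has total $b_x$-weight at most $e^\epsilon$.  List
its values $U(we^{-\ell})=e^\rho U(w)b_x(\ell)$ in decreasing order, and
append one entry to make the sum $e^{\epsilon+\rho}U(w)$.
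\end{proof}

Let $s_v$ be the size of the subtree of $v$, and put
$\lev(s)=\lfloor\log s\rfloor+1$.  A child $v'$ of $v$ is \emph{heavy} if
$\lev(s_{v'})=\lev(s_v)$, and \emph{light} otherwise.  A heavy child has
$s_{v'}>s_v/2$, so there is at most one.  Put $w_v=s_v-s_{v'}$ if it exists,
and $w_v=s_v$ otherwise.  Given integer \emph{ranks} $j_v$, write
\[
 P_v=e^{\rho j_v}U(s_v),\qquad W_v=e^{\rho j_v}U(w_v).
\]

\begin{lemma}\label{lem:layout}
Let $(U,\rho)$ be admissible.  Suppose that every tree in the class has ranks
for which $P_{\rm root}\le P$ and, at each vertex $v$:
\begin{enumerate}
\item light children have rank at most $j_v-1$, and $W_v\ge w_v/c$;
\item if $v$ has a heavy child $v'$, then $W_v+P_{v'}\le P_v$.
\end{enumerate}
Then $N(n,d,\Delta)=O(P\ln^3P)$.  If the second condition holds in the strong
form $W_v+P_{v'}\le(1-1/c)P_v$, then $N(n,d,\Delta)=O(P)$.
\end{lemma}
\begin{proof}
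The conditions imply $P_v\ge s_v/c$.  Call the numbers $\exp(i^{1/3})$, for
integers $i\ge1$, \emph{round}.  Let $\bar z$ be the least round number that
is at least $z$, and let $\gap(z)=\sup_{0<y\le z}(\bar y-y)$.  Then
$\gap(z)=O(z/\ln^2(z+2))$ for $z\ge1/c$.

The label of $v$ consists of round numbers $A,R,R',\bar w_v$, a list from
$\cC_{\bar w_v}$, a bit $\chi$ indicating a heavy child, and a real
\emph{position} $p_v$.  We take $A=\overline{W_v}$ in general and
$A=\overline{P_v}$ in the strong case.  The position is a positive multiple
of $\pi(A)=\varepsilon A/\ln^2A$, for a small constant $\varepsilon>0$.  The
\emph{range} of $v$ is $(p_v,p_v+R]$.  The list, rescaled to have sum $R'$,
cuts $(p_v,p_v+R']$ into consecutive half-open \emph{slots}.

The decoder returns $0$ if the position of the destination is outside the
range of the source.  Inside the range, it returns $i+\chi$ for the $i$th
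slot, and $1$ beyond the slots.  Accordingly, the heavy child gets port $1$
and the $i$th largest light child gets port $i+\chi$.

Let $\Gamma_m=\prod_{i=1}^m(1+C'/i^2)$ for a large constant $C'$, and put
$X_v=\Gamma_{\lev(s_v)}P_v=O(P_v)$.  We claim that, for every $y\ge0$, the
subtree of $v$ has a correct labeling with positions in $(y,y+X_v]$ and
ranges inside $(y,y+X_v+\gap(X_v)]$.  We use induction on $s_v$.

Put $m=\min\{\lev(s_v),\lev(w_v)+1\}$.  Then $w_v\ge2^{m-2}$, and every light
child $u$ has $\lev(s_u)\le m-1$.  Such a child needs a slot of length
\[
 X_u+\gap(X_u)\le\bigl(1+O(\lev(s_u)^{-2})\bigr)X_u
 \le(1+O(m^{-2}))\,\Gamma_{m-1}e^{\rho(j_v-1)}U(s_u).
\]
When $\lev(s_u)<m-1$, the next factor of $\Gamma$ absorbs the first error
term.  By Lemma~\ref{lem:lists}, some list provides all these slots with a
round total $R'\le(1+O(m^{-2}))\Gamma_{m-1}W_v$.  The implicit constants here
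do not depend on $C'$.  We can therefore choose $C'$ so that
$R'\le(\Gamma_m-m^{-2})W_v$.

Let $p_v$ be the first multiple of $\pi(A)$ greater than $y$.  Lay out the
light subtrees in their slots, and the heavy subtree starting from $p_v+R'$.
If $A=\overline{W_v}$, then $\pi(A)\le m^{-2}W_v$ for small $\varepsilon$.
The space used is then at most $X_v$, by the second condition or, if there is
no heavy child, by $W_v=P_v$.  The remaining case is the strong one with a
heavy child.  There $\pi(A)\le P_v/c$, which the extra slack pays for.

Finally, let $R$ be $y+X_v-p_v$ rounded up to a round number.  All ranges
then obey the claimed bound.  The range of $v$ contains the positions of all
its proper descendants.  Ranges in a light subtree stay in its slot, and
ranges in the heavy subtree lie to the right of all slots.  So every query
within the subtree of $v$ is answered correctly, which proves the claim.

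It remains to count the labels.  Fix $A$.  Both $\bar w_v$ and $R'$ are
$O(A)$, so each has $O(\ln^3A)$ possible values.  Together with the list and
the bit, they have $O(A/\ln^{11}A)$ possible values.  There are
$O(P\ln^2A/A)$ positions.  There are $O(\ln^3P)$ values of $R$, and only
$O(\ln^3A)$ in the strong case.  Both bounds follow because
$\sum_A\ln^{-6}A=\sum_ii^{-2}$ converges.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:shallow}]
Take the same $\kappa$ and $\rho=\rho(\kappa)$ as in the lower bound.  Put
$\zeta=0$ and $F(e^x)=(1+x)^\kappa\exp(1-(1+x)^{-1/4})$.
In~\eqref{eq:admissible} use
\[
 \psi(\ell)=\ln\frac{a_x(\ell)}{b_x(\ell)}
 =\rho+\kappa\ln\frac{1+x}{1+x-\ell}
  +\bigl((1+x-\ell)^{-1/4}-(1+x)^{-1/4}\bigr).
\]
Without the last bracket, the integral would be at most $1+x$,
by~\eqref{eq:rho}.  The bracket is nonnegative.  On $[x/2,3x/4]$ it is
$\Omega(x^{-1/4})$ while $\psi=O(1)$, so it lowers the integral by
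$\Omega(x^{3/4})$.  Hence $(U,\rho)$ is admissible for large $c$.

Let $j_v$ be the depth of the subtree of $v$.  Then $W_v\ge w_v$, and a heavy
child satisfies $W_v+P_{v'}\le(1-\frac12(1-e^{-\rho}))P_v$.  The strong case
of Lemma~\ref{lem:layout} gives $N(n,d,n)=O(ne^{\kappa t+\rho d})$.  For
$\kappa=0$ this is $O(2^dn)$.
\end{proof}

\begin{proof}[Upper bound in Theorem~\ref{thm:main}]
We may assume $\Lambda\ge t$, because raising a smaller $\Delta$ to
$\lceil L\rceil$ enlarges the class and leaves $\Psi=O(t)$.  Put
\[
 \rho=t/\min\{k,L\}\in[e^{-\alpha},1],\qquad
 \zeta=\rho/\Lambda\in[L^{-2},1/t].
\]
Fix a large constant $C$.  Let $F(1)=1$, and let $\ln F(e^x)$ have derivative
$1$ for $x<e$ and $(h(\ln x)+C)/x$ for $x>e$.  By Lemma~\ref{lem:slope},
$\ln F(n)=\Psi+O(t)$.

To check admissibility, let $x\le L+1$ be large in terms of $C$.  Put
$\tau=\ln x$, $H=h(\tau)+C-2$, and $\gamma=H/x$.  As $h$ is $2$-Lipschitz,
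\[
 \ln\frac{a_x(\ell)}{b_x(\ell)}\ge\gamma\min\{\ell,x/2\}+\sigma(\ell),\qquad
 \sigma(\ell)=\ln\bigl((1-\zeta)e^{\zeta(\Lambda-\ell)}
              +\zeta e^{(1-\zeta)(\ell-\Lambda)}\bigr)\ge0 .
\]
The first summand in the logarithm gives $\sigma\ge\rho/4$ for
$\ell\le\Lambda/2$.  The second gives $\sigma\ge t$ for $\ell\ge8\Lambda$.
With $\ell_*=\min\{\rho/(4\gamma),\Lambda/2\}$ we may therefore use
\[
 \psi(\ell)=\gamma\min\bigl\{\max\{\ell,\ell_*\},\,x/2\bigr\}
            +t\,\mathbf 1\{\ell\ge8\Lambda\}.
\]
In the integral in~\eqref{eq:admissible}, the points $\ell\ge8\Lambda$
contribute $O(1)$.  Those where the minimum equals $x/2$ contribute at most
$2/\gamma$, and the other points $\ell\le\ell_*$ at most $1/\gamma$.  The
rest contribute at most
\[
 \int_{\max\{\tau/2,\ell_*\}}^{8\Lambda}\frac{\dd\ell}{e^{\gamma\ell}-1}
 \le\frac1\gamma\Bigl(1+\Bigl(\ln
    \frac{\min\{1,8\gamma\Lambda\}}{\gamma\max\{\tau/2,\ell_*\}}\Bigr)_+\Bigr).
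\]
The logarithm is at most $\ln16$ if $\ell_*=\Lambda/2$, and at most
$Q_\tau(H)+\ln32$ otherwise.  Also $Q_\tau(H)\le h(\tau)+C/2$.  For large $C$
the whole integral is thus at most
\[
 \frac{h(\tau)+C/2+O(1)}\gamma\le\frac{H-1}\gamma=x-\frac xH\le x-x^{2/3},
\]
where the $O(1)$ is absolute.  So $(U,\rho)$ is admissible for a large
constant $c$.

We now choose ranks.  If $k\le L$, let $j_v$ be the depth of the subtree of
$v$.  If $k>L$, let $j_v=\lev(s_v)$.  In both cases light children have
smaller rank and $s_v\le2\Delta^{j_v}$.  The latter gives
$w_v^\zeta\le2e^{\rho j_v}$, hence $W_v\ge w_v/2$.

Suppose $k\le L$.  At a vertex with a heavy child, $y=w_v/s_v<1/2$, so
\[
 \frac{W_v+P_{v'}}{P_v}\le y^{1-\zeta}+e^{-\rho}(1-y)^{1-\zeta}
 \le2^\zeta-\frac{1-e^{-\rho}}2\le1+\zeta-\frac\rho4\le1 .
\]
Moreover, $P_{\rm root}\le e^{\rho(d-L/\Lambda)}nF(n)\le e^tnF(n)$.

Suppose $k>L$.  Then $\zeta\le1/L$, so $U(s)/s$ is nondecreasing on $[1,n]$,
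and again $W_v+P_{v'}\le P_v$.  Here
$P_{\rm root}\le e^{\rho\lev(n)}nF(n)\le e^{2t}nF(n)$.

In either case Lemma~\ref{lem:layout} gives
$\ln N(n,d,\Delta)\le\ln n+\Psi+O(t)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:shallow},
and hence of Theorem~\ref{thm:coefficient}.

\paragraph{Scope.}
The families $\cC_w$ come from the probabilistic method, and we make no claim
about encoding or query time.  When $\Delta$ is polylogarithmic in $n$, or
when $k=O(t)$, the integral $\Psi$ is itself $O(t)$.  There
Theorem~\ref{thm:main} does not determine the leading constant of the
second-order term.  Theorem~\ref{thm:shallow} fills this gap only for
unrestricted degree.

\end{document}
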